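\documentclass[aps,prl,amsmath,amssymb,twocolumn,10pt]{revtex4-1}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Phase transitions in strictly convex energy landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-range lattice models are constructed whose potential energy is strictly convex for every system size and which nevertheless undergo phase transitions. Such a potential has a single stationary point, and all its equipotential surfaces are convex. A scalar model of this kind is solved exactly in every dimension. Its specific heat jumps from $1-6/\pi^2$ to $\pi^2/6-1$, although there is no further stationary point even in a fixed complex neighborhood of configuration space. We then show that the known bound $0\le c\le1$ on the specific heat of a convex potential is essentially the only restriction: on a compact temperature interval, every measurable $c(T)$ that stays away from $0$ and $1$ is realized exactly. These models are confined by a clamped boundary. By contrast, convex potentials with on-site confinement of power-law type are proved to have no transition of any finite order.
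\end{abstract}

\maketitle

A potential energy function $V$ of many variables is often summarized by its stationary points, with minima representing stable states and saddles the barriers between them \cite{Wales}. In a finite system these points leave exact traces in the thermodynamics, in the form of singularities of the microcanonical entropy \cite{KSS}. This has fed the hope that phase transitions, too, can be read off from the landscape. Franzosi and Pettini claimed that a short-range system can have a first- or second-order transition only at an energy where the equipotential surfaces change their topology, which requires stationary points \cite{FP}.

Kastner and Mehta refuted this claim with the two-dimensional $\phi^4$ model \cite{KM}. They proved that its stationary values are nonpositive and located its transition at a positive energy by simulation. The $\phi^4$ landscape is far from featureless, however. It has two wells and many real and complex saddles \cite{MHK}, and these features have been invoked to account for the transition. Reference \cite{KM} suggested complex stationary points that approach real configuration space. Others have pointed to a narrowing neck of the equipotential surfaces \cite{GFP,BaroniA}, an idea that led to a revised topological theory \cite{GFPP}. Baroni reduced the number of stationary points to three for mean-field interactions and asked whether such a simple landscape is possible at short range \cite{BaroniB}. Two questions arise. (1) How simple can a short-range landscape be and still support a transition? (2) Which singularities can the simplest landscapes produce?

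This Letter answers both for potentials whose Hessian is positive definite everywhere. They have one minimum, and no saddle, barrier, or neck at any energy. One restriction on their thermodynamics is known. If $V$ is convex on $\RR^D$, its canonical variance is at most $DT^2$, by a theorem of Nguyen and Wang (see Theorem 2.3 of \cite{FMW}). The configurational specific heat per degree of freedom therefore obeys
\begin{equation}\label{eq:bound}
0\le c(T)\le1,
\end{equation}
which excludes latent heat and divergences. We prove the following, in every lattice dimension $d\ge1$.

(A) \emph{There is a scalar finite-range model with an entire, strictly convex potential whose specific heat jumps at an energy strictly above its only stationary value. The complex region $\max_i|\mathrm{Im}\,q_i|<\pi/2$ contains no other stationary point, whatever the system size.}

(B) \emph{Let $n\ge3$, let $I\subset(0,\infty)$ be a compact interval, and let $c$ be a measurable function from $I$ to a compact subset of $(1/n,1-1/n)$. There is a finite-range model with $n$ components per site and an entire, strictly convex potential whose caloric curve in the thermodynamic limit is $v(T)=\mathrm{const}+\int^Tc(T')\,\dd T'$ on $I$.}

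(C) \emph{If a convex finite-range potential confines each site separately, in the sense of \eqref{eq:growth} below, then every thermodynamic limit of its free energy is infinitely differentiable in $T$.}

By \eqref{eq:bound}, a second-order transition as in (A) has the lowest order that convexity permits. By \eqref{eq:bound} and (B), the uniform closure of the attainable caloric curves on $I$ consists exactly of the nondecreasing functions with Lipschitz constant at most one. The models in (A) and (B) are held in place by a clamped boundary, and (C) shows that the usual on-site confinement cannot take its place.

{\em Convex lattice models.---}To each of the $N=L^d$ sites of the box $\Lambda=\{1,\dots,L\}^d$ we attach a variable $q_i\in\RR^n$, and we set $q_j=0$ for $j\notin\Lambda$. The strain at $i$ is
\begin{equation}\label{eq:strain}
\eta_i=\frac1d\sum_{k=1}^d(q_i-q_{i-e_k}),
\end{equation}
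where the $e_k$ are the lattice unit vectors. The potential is
\begin{equation}\label{eq:V}
V(q)=\sum_{i\in\Lambda}\bigl[W(\eta_i)+\Phi(q_i)\bigr],
\end{equation}
with functions $W$ and $\Phi$ that do not depend on $N$. The lattice is thus clamped along $d$ faces and free along the others. For $d=1$ it is a chain with nearest-neighbor pair interactions, fixed at one end.

The function $W$ is smooth, has a positive definite Hessian, and tends to infinity with $|\eta|$. The function $\Phi\ge0$ is smooth and convex. It is a soft wall around a closed convex cone $K\subset\RR^n$ with nonempty interior. Write $K^*=\{p:p\cdot u\ge0\text{ for all }u\in K\}$, and call $\dist(q,\RR^n\setminus K)$ the depth of $q$. We require that

(i) $\Phi$ is bounded on $K$ and tends to zero as the depth tends to infinity;

(ii) $\Phi(q)+p\cdot q$ is bounded below for each $p\in K^*$.

\noindent For any $K$ an admissible choice is
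\begin{equation}\label{eq:wall}
\Phi_K(q)=\int\dist(q+\chi,K)^2\,\frac{e^{-|\chi|^2/2}}{(2\pi)^{n/2}}\,\dd\chi,
\end{equation}
which is entire and convex. It satisfies (i) because, for $q\in K$, the distance in \eqref{eq:wall} is at most $|\chi|$ and vanishes when $|\chi|$ is smaller than the depth. It satisfies (ii) because $\Phi_K(q)\ge\dist(q,K)^2$ by Jensen's inequality, while $p\cdot q\ge-|p|\dist(q,K)$.

The map $q\mapsto\eta$ is triangular with unit Jacobian. Its inverse is $q_i=\sum_ja_{ij}\eta_j$, where $a_{ij}$ is the probability that a walk started at $i$, taking each step $-e_k$ with probability $1/d$, visits $j\in\Lambda$. Hence
\begin{equation}\label{eq:a}
0\le a_{ij}\le1,\qquad\min_ki_k\le t_i:=\sum_ja_{ij}\le dL.
\end{equation}
Summing \eqref{eq:strain} over the box leaves only boundary terms,
\begin{equation}\label{eq:sum}
\sum_i\eta_i=\sum_i\omega_iq_i,\qquad\omega_i=\frac{\#\{k:i_k=L\}}{d},
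\end{equation}
with $0\le\omega_i\le1$ and $\sum_i\omega_i=L^{d-1}$.

Since $q\mapsto\eta$ is invertible, $V$ has a positive definite Hessian and tends to infinity with $|q|$. It is stable, $V\ge N\min W$. For every $N$ it therefore has exactly one stationary point $q^\text{s}$, and each higher level set bounds a compact, strictly convex body. We write $v^\text{s}=V(q^\text{s})/(nN)$, $\beta=1/T$, $Z=\int e^{-\beta V}\dd q$, $v(T)=\lim\langle V\rangle/(nN)$, and $c=\dd v/\dd T$.

{\em Exact thermodynamic limit.---}The thermodynamics is governed by the single-site function
\begin{equation}
g(\beta,p)=\ln\int e^{-\beta W(\eta)+p\cdot\eta}\,\dd\eta.
\end{equation}
Suppose that $g$ is finite near $(\beta,p)$ and that the mean strain $u=\nabla_pg(\beta,p)$ satisfies
\begin{equation}\label{eq:kkt}
p\in K^*,\qquad u\in K,\qquad p\cdot u=0.
\end{equation}
We show that, as $N\to\infty$,
\begin{equation}\label{eq:limit}
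\frac{\ln Z}{N}\to g(\beta,p),\qquad\frac{\langle V\rangle}{N}\to-\partial_\beta g(\beta,p).
\end{equation}
For $d=1$ and a hard wall, the first formula corresponds to the result of Garbit and Raschel on the survival probability of a random walk in a cone \cite{GR}. Like them, we use an exponential change of measure.

By (ii), $-\beta\Phi(q)\le p\cdot q+C$. Here and below, $C$ denotes varying constants independent of $N$. From $\Phi\ge0$ and \eqref{eq:sum} we get
\begin{equation}\label{eq:wallbound}
-\beta\sum_i\Phi(q_i)\le p\cdot\sum_i\eta_i+CL^{d-1}.
\end{equation}
Integration over the strains gives
\begin{equation}\label{eq:upper}
\ln Z\le Ng(\beta,p)+CL^{d-1}
\end{equation}
for any $\beta>0$ and $p\in K^*$.

For the lower bound, note that $\nabla_p^2g$ is a positive definite covariance matrix. By the inverse function theorem there are $p'$ arbitrarily close to $p$ for which $u'=\nabla_pg(\beta,p')$ is interior to $K$. Fix such a $p'$ and a $\delta>0$ such that $K$ contains the ball of radius $2\delta$ about $u'$. Let $S$ be the set of the $o(N)$ sites with $\min_ki_k\le L^{3/4}$. For $j\in S$ we restrict the integration to $|\eta_j-u'|\le\delta$. For $j\notin S$ we write
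\begin{equation}
e^{-\beta W(\eta_j)}=e^{g(\beta,p')-p'\cdot\eta_j}\rho(\eta_j),
\end{equation}
where $\rho$ is a probability density with mean $u'$ and exponential tails.

Regard the $\eta_j$ with $j\notin S$ as independent samples of $\rho$, and put $\xi_i=\sum_{j\notin S}a_{ij}(\eta_j-u')$. For $i\in S$ this vanishes, since the coordinates of the walk never increase. By \eqref{eq:a}, $\sum_ja_{ij}^2\le dL$, so the components of $\xi_i/\sqrt L$ have uniformly bounded exponential moments. Chebyshev's inequality and a union bound show that, with probability tending to one,
\begin{equation}
\max_i|\xi_i|\le L^{2/3},\qquad\Bigl|\sum_{j\notin S}(\eta_j-u')\Bigr|\le N^{2/3}.
\end{equation}
Now $|q_i-t_iu'|\le\delta t_i+|\xi_i|$, and $K$ contains the ball of radius $2\delta t_i$ about $t_iu'$. On the above event, $q_i$ thus lies in $K$ for $i\in S$ and has depth at least $\delta L^{3/4}-L^{2/3}$ otherwise. By (i), $\sum_i\Phi(q_i)=o(N)$ uniformly on this event, so
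\begin{equation}
\ln Z\ge N\bigl[g(\beta,p')-p'\cdot u'\bigr]-o(N).
\end{equation}
Letting $p'\to p$ and using $p\cdot u=0$ proves the first part of \eqref{eq:limit}.

Finally, convexity in $\beta$ gives $-s\langle V\rangle\le\ln Z(\beta+s)-\ln Z(\beta)$. By \eqref{eq:upper} and the limit just proved, the right-hand side is at most $N[g(\beta+s,p)-g(\beta,p)]+o(N)$. Taking $N\to\infty$ and then $s\to0$ from both sides proves the second part.

{\em A solvable second-order transition.---}For (A) we take $n=1$, $K=K^*=[0,\infty)$, and a Toda bond with an exponential wall,
\begin{equation}\label{eq:toda}
W(\eta)=e^{-\gamma-\eta}+\eta,\qquad\Phi(q)=e^{-q},
\end{equation}
where $\gamma$ is Euler's constant. With $z=\beta-p>0$ and the digamma function $\psi=\Gamma'/\Gamma$,
\begin{equation}
\begin{gathered}
g=\ln\Gamma(z)+z(\gamma-\ln\beta),\\
u=\ln\beta-\gamma-\psi(z),\qquad-\partial_\beta g=u+zT.
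\end{gathered}
\end{equation}
Recall that $\psi(1)=-\gamma$ and $\psi'(z)=\sum_{k\ge0}(z+k)^{-2}>1/z$. The mean strain at $p=0$ therefore increases with $T$ and changes sign at $T_\text{c}=1$.

For $T\ge1$, conditions \eqref{eq:kkt} hold with $p=0$. For $T\le1$ they hold with $u=0$, that is, with the solution $z\le\beta$ of $\psi(z)=\ln\beta-\gamma$. Equation \eqref{eq:limit} yields
\begin{equation}
v(T)=\begin{cases}zT,&T\le1,\\1+\ln\beta-\gamma-\psi(\beta),&T\ge1.\end{cases}
\end{equation}
The specific heat is $z-1/\psi'(z)$ below $T_\text{c}$ and $\beta^2\psi'(\beta)-\beta$ above. Since $\psi'(1)=\pi^2/6$, it jumps at $v_\text{c}=1$:
\begin{equation}
c(T_\text{c}^-)=1-\frac6{\pi^2},\qquad c(T_\text{c}^+)=\frac{\pi^2}6-1.
\end{equation}

The stationary value lies well below $v_\text{c}$. The tangent bound $W(\eta)\ge e^{-\gamma}+(1-e^{-\gamma})\eta$, together with \eqref{eq:wallbound} for $\beta=1$ and $p=1-e^{-\gamma}$, gives $V\ge Ne^{-\gamma}-CL^{d-1}$. A uniform strain $\eta_i=\epsilon>0$ gives $V/N\to W(\epsilon)$. Hence $v^\text{s}\to e^{-\gamma}\approx0.56$.

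Next let $q$ be a complex stationary point, and put $y_i=\mathrm{Im}\,q_i$ and $s_i=\mathrm{Im}\,\eta_i$. The imaginary part of $\sum_iy_i\,\partial V/\partial q_i=0$ reads
\begin{equation}
\sum_i\bigl(e^{-\gamma-\mathrm{Re}\,\eta_i}s_i\sin s_i+e^{-\mathrm{Re}\,q_i}y_i\sin y_i\bigr)=0.
\end{equation}
If all $|y_i|<\pi/2$, then all $|s_i|<\pi$ and every term is nonnegative. This forces $y=0$ and $q=q^\text{s}$, which completes the proof of (A).

The mechanism is thermal expansion. The hot lattice expands freely away from the wall. The cold lattice would contract, but the wall holds its mean strain at zero. The jump is the difference between the specific heats at constant stress and at constant strain.

The same happens for any scalar $W$ whose free mean strain $\partial_pg(\beta,0)$ crosses zero with nonzero slope. On the side where it is negative, \eqref{eq:kkt} is solved by the root $p(\beta)>0$ of $\partial_pg=0$. Implicit differentiation of \eqref{eq:limit} then gives a jump
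\begin{equation}
\Delta c=\beta^2(\partial_\beta\partial_pg)^2/\partial_p^2g>0.
\end{equation}
An example with bounded second derivatives is
\begin{equation}\label{eq:second}
W(\eta)=(\eta+\eta_0)^2+\sin(\eta+\eta_0),\qquad\Phi=\Phi_{[0,\infty)}.
\end{equation}
For $\eta_0=0$, integration by parts shows that the free mean strain equals $-\langle\cos\eta\rangle/2$. It tends to zero as $\beta\to0$ and to the nonzero minimizer of $W$ as $\beta\to\infty$. It therefore has nonzero slope at some $\beta_\text{c}$, and we choose $\eta_0$ to be its value there.

{\em Prescribing the caloric curve.---}To prove (B) we shape the cone so that the mean strain slides along its boundary at a prescribed energy cost. Let $n=m+2$, write $\eta=(x_1,\dots,x_m,\zeta)$ with $\zeta\in\RR^2$, and set
\begin{equation}
W(\eta)=\sum_{k=1}^m(e^{-x_k}+x_k)+\frac m2|\zeta-\zeta_0|^2.
\end{equation}
Here $\zeta_0=(-2R,0)$, with $R$ to be chosen large. For $f>-1$ and $y\in\RR^2$ take
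\begin{equation}\label{eq:p}
p=\beta(-f,\dots,-f,my).
\end{equation}
With $z=\beta(1+f)$ and $x=\ln\beta-\psi(z)$, the Gamma and Gaussian integrals give
\begin{equation}\label{eq:uE}
\begin{gathered}
u=(x,\dots,x,\zeta_0+y),\\
-\partial_\beta g=m\bigl(1+f+x+|y|^2/2\bigr)+T.
\end{gathered}
\end{equation}
We choose in turn $f(T)$, $y(T)$, and $K$.

By assumption, $\hat c=(nc-1)/m$ takes values in $[\epsilon,1-\epsilon]$ for some $\epsilon>0$. The function $\kappa(z)=z^2\psi'(z)-z$ is positive and tends to $1$ as $z\to0$. Fix $0<z_1<\epsilon/2$ such that $\kappa>1-\epsilon/2$ on $(0,z_1]$. On $I=[T_1,T_2]$ define $z(T)\in(0,z_1]$ by
\begin{equation}
\int_{z(T)}^{z_1}\frac{\kappa(s)}{s}\,\dd s=\int_{T_1}^T\frac{\hat c(T')}{T'}\,\dd T'.
\end{equation}
The left-hand side diverges as $z\to0$, so $z(T)$ exists, and it is Lipschitz. Put $f=zT-1$ and $x=-\ln T-\psi(z)$. With a dot denoting $\dd/\dd T$, we have almost everywhere $T\dot z=-\hat cz/\kappa$ and
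\begin{equation}
\dot f=z\Bigl(1-\frac{\hat c}\kappa\Bigr),\qquad T\dot x=\frac{\hat c}z+\frac{\hat c}\kappa-1.
\end{equation}
By the choice of $z_1$, both $\dot f$ and $\dot x$ lie between positive constants. Moreover,
\begin{equation}\label{eq:match}
\dot f+(1+f)\dot x=\hat c.
\end{equation}
Let $\Psi(T)=\int_{T_1}^Tf\dot x\,\dd T'$, and let a tilde denote evaluation at a second temperature $\tilde T\in I$. For some $\nu>0$,
\begin{equation}\label{eq:gap}
\begin{split}
\tilde\Psi-\Psi-f\,(\tilde x-x)&=\int_T^{\tilde T}[f(s)-f(T)]\,\dot x(s)\,\dd s\\
&\ge\nu(\tilde T-T)^2.
\end{split}
\end{equation}

None of these functions depends on $R$. For large $R$ define $y(T)$ by
\begin{equation}
\begin{aligned}
y_1&=R+\frac{2\Psi-xf}{2R},\\
y_2&=\Bigl[R^2+xf-\frac{(2\Psi-xf)^2}{4R^2}\Bigr]^{1/2}.
\end{aligned}
\end{equation}
Its Lipschitz constant is $O(1/R)$, and substitution shows that
\begin{equation}\label{eq:y}
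|y|^2/2=\Psi+R^2,\qquad y\cdot(\zeta_0+y)=xf.
\end{equation}
The second identity says that the vectors in \eqref{eq:p} and \eqref{eq:uE} satisfy $p\cdot u=0$ at each temperature. At two different temperatures,
\begin{equation}
\begin{split}
\frac{p\cdot\tilde u}{m\beta}&=y\cdot(\tilde y-y)-f\,(\tilde x-x)\\
&=\tilde\Psi-\Psi-f\,(\tilde x-x)-\tfrac12|\tilde y-y|^2.
\end{split}
\end{equation}
By \eqref{eq:gap}, this is nonnegative for all $T,\tilde T\in I$ once $R$ is large enough.

Now take $\Phi=\Phi_K$ with
\begin{equation}
K=\{w\in\RR^n:p(T)\cdot w\ge0\text{ for all }T\in I\}.
\end{equation}
This closed convex cone has $(0,\dots,0,1,0)$ as an interior point, because $y_1\ge R/2$ for large $R$ and $p(T)$ is bounded. We have verified \eqref{eq:kkt} for every $T\in I$. Equations \eqref{eq:limit}, \eqref{eq:uE}, and \eqref{eq:y} give
\begin{equation}
nv(T)=m\bigl(1+f+x+\Psi+R^2\bigr)+T.
\end{equation}
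This function is Lipschitz, and \eqref{eq:match} gives $n\dot v=m\hat c+1=nc$, which proves (B). The constant of integration can be adjusted by adding a constant to $W$.

Three components per site thus suffice for a specific-heat singularity $|T-T_\text{c}|^{-\alpha}$ with any $\alpha<0$, for an essential singularity, or for jumps at a dense set of temperatures. In every case the potential has one stationary point.

{\em Relation to earlier work.---}In Ref.\ \cite{KM}, the equipotential surfaces keep their topology near a numerically determined $v_\text{c}$. In (A) they are convex at all energies, and the discontinuity of the specific heat is proved. Result (A) also shows that complex stationary points approaching real configuration space are not necessary for a transition.

The revised theory \cite{GFPP} adds a hypothesis called asymptotic diffeomorphicity. Two geometric consequences are drawn from it there: $|\nabla V|$ stays away from zero, and the principal curvatures of the equipotential surfaces stay bounded as $N\to\infty$. For $d\ge2$, model \eqref{eq:second} has both properties near $v_\text{c}$. Indeed, $W''\ge1$ implies $|\nabla_\eta V|^2\ge2[V-V(q^\text{s})]$. The matrix $(a_{ij})$ is a sum of at most $dL$ powers of the transition matrix of the walk, which has norm at most one. On the surface $V=Nv$ we therefore have
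\begin{equation}
|\nabla V|^2\ge2(v-v^\text{s})L^{d-2}/d^2.
\end{equation}
Here $\limsup v^\text{s}<v_\text{c}$, since $v(T)$ increases strictly near $T_\text{c}$. The principal curvatures are positive and at most $\|\nabla^2V\|/|\nabla V|\le14/|\nabla V|$. These two properties thus do not exclude a transition, even in combination with convexity.

We do not claim that our models satisfy the formal hypothesis of \cite{GFPP}. It bounds the sum of the suprema of all partial derivatives of $\nabla V/|\nabla V|^2$ up to a given order. Read literally, it fails already for $V=|q|^2/2$, where $N(N-1)$ first derivatives have suprema of order $1/N$.

Unbinding from a wall is familiar from wetting models \cite{Burkhardt}, which have been used to test topological criteria for nonconfining potentials \cite{Kastner04}. Those transitions rely on an attractive well, which makes the potential nonconvex. Our models share with them an on-site term that does not confine by itself. Unlike the $\phi^4$ model, they need the clamped boundary: with periodic boundary conditions $Z$ would be infinite. We now show why on-site confinement has to be given up.

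{\em Convex landscapes with on-site confinement.---}Let $B\subset\ZZ^d$ be a finite set containing $0$, and let $U$ be a smooth convex function of $q=(q_j)_{j\in B}$. Assume that for some $r\ge1$ and $C_0>0$,
\begin{equation}\label{eq:growth}
\begin{gathered}
U(q)\ge|q_0|^r/C_0-C_0,\\
|\nabla U(q)|+\|\nabla^2U(q)\|\le C_0(1+|q|)^{r-1}.
\end{gathered}
\end{equation}
Put $V=\sum_{i\in\Lambda}U_i$ with $U_i=U(q_{i+B})$, using either periodic boundary conditions or $q=0$ outside $\Lambda$. Model \eqref{eq:second} satisfies all these assumptions with $r=2$, except the first line of \eqref{eq:growth}.

We prove that every derivative of $N^{-1}\ln Z$ is bounded, uniformly in large $N$ and in $\beta$ from a compact subset of $(0,\infty)$. By the Arzel\`a--Ascoli theorem, this implies (C). For uniformly convex potentials, the required decay of correlations goes back to Helffer and Sj\"ostrand \cite{HS}. Here the Hessian may vanish on large sets, and we compensate with a local version of the Lyapunov function method \cite{BBCG}. We absorb $\beta$ into $U$, and $\nu$ denotes varying positive constants independent of $N$.

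First we control large fields. Fix a site $i$, put $w_j=e^{-\epsilon\dist(i,j)}$, and define
\begin{equation}
G=G_i=\sum_{j\in\Lambda}w_j(1+|q_j|^2)^{r/2},\qquad Y_j=w_jq_j.
\end{equation}
Convexity gives $\sum_jq_j\cdot\partial_jU_k\ge U_k-U(0)$. Inserting the weights $w_j$ in place of $w_k$ causes, by \eqref{eq:growth}, a total error of at most $C\epsilon G$. For a fixed small $\epsilon$ we therefore have
\begin{equation}\label{eq:drift}
Y\cdot\nabla V\ge\nu G-C.
\end{equation}
Also $G\ge1$, $\dv Y\le C$, $0\le Y\cdot\nabla G\le rG$, and, by H\"older's inequality, $|Y|\le CG^{1/r}$. Integration by parts gives $\langle G^kY\cdot\nabla V\rangle\le(C+kr)\langle G^k\rangle$. With \eqref{eq:drift}, this bounds all moments of $G$ uniformly in $i$ and $N$.

For a smooth vector field $h$ and a smooth, compactly supported function $\varphi$, expanding $\langle|\nabla\varphi-\varphi h|^2\rangle\ge0$ and integrating by parts yields
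\begin{equation}
\bigl\langle\varphi^2(h\cdot\nabla V-\dv h-|h|^2)\bigr\rangle\le\langle|\nabla\varphi|^2\rangle.
\end{equation}
For $h=\delta G^{-1/r}Y$, the expression in parentheses is at least $\delta(\nu G^{1-1/r}-CG^{-1/r}-C\delta)$. Choosing $\delta$ small and $M$ large, we obtain
\begin{equation}\label{eq:hardy}
\langle G_i^{1-1/r}\varphi^2\rangle\le C\langle|\nabla\varphi|^2\rangle+C\langle\varphi^2\,\mathbf 1_{G_i\le M}\rangle.
\end{equation}

Next we treat bounded fields. Let $D=(i+B)\cap\Lambda$, and let $H$ be the integral of $\nabla^2U_i$ over the ball $|q_D|\le b$. The kernel of $H$ decreases with $b$ and is eventually constant. Along a vector $e$ in the limiting kernel, $U_i$ is affine, so the first line of \eqref{eq:growth} forces $e_i=0$. Hence $e\cdot He\ge\nu|e_i|^2$ for large $b$. The constants are uniform because only finitely many shapes $D$ occur.

Let $X=(X_j)_{j\in\Lambda}$ be a smooth, compactly supported vector field. Freeze the variables outside $D$ and apply the last bound to the average $e$ of $X_D$ over the ball. Poincar\'e's inequality on the ball controls $X_D-e$, and $\nabla^2U_i$ is bounded there. Thus
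\begin{equation}\label{eq:local}
\int|X_i|^2\le C\int\Bigl(\sum_{j\in D}|\nabla X_j|^2+X\cdot\nabla^2U_i\,X\Bigr),
\end{equation}
with Lebesgue integrals over the ball.

Take $b$ so large that $G_i\le M$ implies $|q_D|\le b$ and $|q_j|\le b$ for all sites $j$ interacting with $D$. When these neighbors are so bounded, the conditional Gibbs density varies over the ball by a bounded factor. Therefore $\langle|X_i|^2\mathbf 1_{G_i\le M}\rangle$ is at most a constant times the thermal average of the nonnegative integrand on the right of \eqref{eq:local}. Applying \eqref{eq:hardy} to the components of $X_i$ and summing over $i$ gives
\begin{equation}\label{eq:coercive}
\sum_i\langle G_i^{1-1/r}|X_i|^2\rangle\le C\,Q(X,X),
\end{equation}
where
\begin{equation}
Q(X,X')=\Bigl\langle\sum_j\nabla X_j\cdot\nabla X'_j+X\cdot\nabla^2V\,X'\Bigr\rangle.
\end{equation}

In particular $Q(X,X)\ge\nu\|X\|^2$, where $\|X\|^2=\langle|X|^2\rangle$. Under this condition the Helffer--Sj\"ostrand formula holds in the following form \cite{HS,Johnsen}. Let $F$, $F'$, and their gradients be square integrable. Let $X$ be the element of the domain of the closure of $Q$ that solves $Q(X,X')=\langle\nabla F\cdot X'\rangle$ for all $X'$. Then $\mathrm{Cov}(F,F')=\langle X\cdot\nabla F'\rangle$.

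Suppose $F$ and $F'$ depend only on the sites in $A$ and $A'$, respectively. Following Combes and Thomas \cite{CT}, multiply $X_j$ by $\theta_j=e^{\tau\dist(j,A)}$. The blocks $V_{jk}=\partial_j\partial_kV$ have finite range and norm at most $C\min(G_j,G_k)^{1-1/r}$. By \eqref{eq:coercive}, the multiplication preserves the domain of $Q$, and
\begin{multline}
Q(\theta X,\theta X)-Q(X,\theta^2X)\\
=-\frac12\sum_{j,k}(\theta_j-\theta_k)^2\langle X_j\cdot V_{jk}X_k\rangle
\end{multline}
is at most $C\tau^2Q(\theta X,\theta X)$. Since $\theta=1$ on $A$, we also have $Q(X,\theta^2X)\le\|\nabla F\|\,\|\theta X\|$. For a fixed small $\tau>0$ it follows that $\|\theta X\|\le C\|\nabla F\|$, and so
\begin{equation}\label{eq:decay}
|\mathrm{Cov}(F,F')|\le Ce^{-\tau\dist(A,A')}\|\nabla F\|\,\|\nabla F'\|.
\end{equation}

Up to a bounded factor, the $k$th derivative of $\ln Z$ is the sum of the joint cumulants of $U_{i_1},\dots,U_{i_k}$ over all $k$-tuples of sites. A tuple of diameter $\ell>0$ splits into two groups at distance at least $\ell/k$. Its cumulant is a polynomial in the moments and would vanish if these factorized between the groups. By \eqref{eq:decay} and the moment bounds, they do so up to errors $C_ke^{-\tau\ell/k}$. Each site belongs to only polynomially many tuples of diameter $\ell$, so the sum is at most $C_kN$ in absolute value. Finally, $|\ln Z|\le CN$ follows directly from \eqref{eq:growth}. This proves (C).

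{\em Conclusions.---}A finite-range system can have a second-order transition even though its landscape is a single strictly convex well. Saddles, necks, negative curvature, and nearby complex stationary points are all unnecessary. Convexity limits the specific heat to the range \eqref{eq:bound}, and every profile that stays away from the ends of this range on a compact temperature interval is realized by some convex model.

Smooth thermodynamics is restored when convexity is combined with the on-site confinement \eqref{eq:growth}. The two situations differ in the behavior of $V$ at infinity, which a count of stationary points does not detect. We have not settled whether a convex potential without on-site confinement can have a transition under periodic boundary conditions, nor whether the free energy in (C) is analytic.

\end{document}
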